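\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title{The exact value of the John constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the John constants of the disc and of the half-plane are
\[
  \gamma(\D)=\gamma(\HH)=e^{\pi\lambda}\approx7.1879,
\]
where $\lambda=0.6278\ldots$ solves an explicit transcendental equation. Thus
$1\leq\abs{f'}\leq e^{\pi\lambda}$ implies that $f$ is univalent, and no larger
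constant has this property. This confirms a conjecture of Gevirtz and replaces
John's lower bound $e^{\pi/2}\approx4.81$. The hypothesis is a linear
constraint on $\Real\log f'$, and it yields a sharp pointwise inequality for
$f'$ in every direction. We integrate these inequalities along a path on which
all of them are equalities for Gevirtz's example. The result is an exact dual
certificate, which also identifies the extremal functions.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{John constant} of a plane domain $\mathcal D$ is
\[
 \gamma(\mathcal D)=\sup\{K\geq1:\text{every holomorphic $f$ on $\mathcal D$
 with $1\leq\abs{f'}\leq K$ is univalent}\}.
\]
It measures how unevenly a locally conformal map may stretch $\mathcal D$
before the image can overlap itself. We determine it for the unit disc $\D$ and
the upper half-plane $\HH$.

The problem originates in work of John~\cite{John69,John76}, who proved
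\[
 e^{\pi/2}\leq\gamma(\D)\leq97+56\sqrt3 .
\]
The lower bound, $4.81\ldots$, follows from Becker's univalence
criterion~\cite{Becker} and the Schwarz--Pick lemma. We know of no later
improvement of it.

The upper bound was reduced to $e^\pi$ by Yamashita~\cite{Yamashita} and to
$e^{\pi\lambda}$ by Gevirtz~\cite{Gevirtz81}. Here and throughout,
$\lambda=0.6278\ldots$ is the solution in $(0,1)$ of
\begin{equation}\label{eq:lambda}
 \frac{\pi}{e^{2\pi\lambda}-1}
 =\sum_{n=1}^\infty\frac{n}{n^2+\lambda^2}\,e^{-n\pi/(2\lambda)} .
\end{equation}
It is unique, since on $(0,1)$ the left side decreases and every term on the
right increases. Gevirtz~\cite{Gevirtz89} went on to prove that the boundary
values of $\abs{f'}$ for an extremal function switch between the two allowed
extremes finitely many times. He conjectured that his upper bound is the true
value. Kim and Sugawa~\cite{KimSugawa} give an account of this conjecture and
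study analogous constants for $zf'/f$.

Our method is adapted from Wikstr\"om's lower bound for Landau's
constant~\cite{Wikstrom}. In that paper a bound on $\abs{f'}$ is read as a
linear constraint on $\Real\log f'$. Consequences of the constraint are added
with non-negative multipliers, and the resulting estimates are integrated along
lifted rays, following Chen and Shiba~\cite{ChenShiba}. The multipliers are
found numerically, and the remaining parameters are covered by boxes.

John's condition is linear in $\Real\log f'$ as well, but a sharp result
requires a certificate with no loss at all. We use two-point Schwarz--Pick
inequalities in place of the Toeplitz inequalities of~\cite{Wikstrom}. The
multiplier is arc length on a single curve, the lift of a ray under an
auxiliary function. The device of integrating pointwise estimates along a curve
adapted to the extremal function comes from Yanagihara's work on regions of
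variability~\cite{Yanagihara}; see also~\cite{AAY}. There the pointwise regions
are convex and their base point is prescribed. Neither is true here, and most
of the proof is concerned with these two difficulties.

Put
\begin{equation}\label{eq:F}
 M=e^{\pi\lambda},\qquad b=\coth\frac{\pi}{4\lambda},\qquad
 F(z)=\int_b^z\Bigl(\frac{1+\zeta}{1-\zeta}\Bigr)^{-i\lambda}d\zeta
 \quad(z\in\HH),
\end{equation}
with the principal power. A function with bounded derivative on $\D$ or $\HH$
is Lipschitz, and we always extend it continuously to the boundary.

\begin{theorem}\label{thm:main}
The John constants of the disc and the half-plane are
\[
 \gamma(\D)=\gamma(\HH)=e^{\pi\lambda}.
\]
Moreover, the following statements hold.
\begin{enumerate}
\item[\textup{(a)}] If $f$ is holomorphic on $\D$ and $1\leq\abs{f'}\leq M$,
then $f$ is injective on the closed disc.
\item[\textup{(b)}] If $f$ is holomorphic on $\HH$ and $1\leq\abs{f'}\leq M$,
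then $f$ is univalent. For real $a_1<a_2$ one has $f(a_1)=f(a_2)$ if and only
if $f'$ is a unimodular constant times $F'\circ T$, where $T$ is the affine map
with $T(a_1)=-b$ and $T(a_2)=b$.
\end{enumerate}
\end{theorem}

The upper bound and the example $F$ are due to Gevirtz. The matching lower
bound and statements (a) and (b) are the contribution of this paper.

\subsection*{Plan of the proof}

\begin{enumerate}
\item[(i)] \emph{Linearization} (Section~\ref{sec:log}). It is enough to show
that admissible functions on $\HH$ do not identify boundary points, apart from
the case described in (b). We write $f'=e^{-i\lambda g}$, where $g$ takes
values in a strip, and normalize $g(z_0)=it$ at a particular point $z_0$.

\item[(ii)] \emph{Pointwise inequalities} (Section~\ref{sec:point}). The value
$g(z)$ lies in a hyperbolic disc about $it$. We find the resulting sharp bound
for each real-linear functional of $f'(z)$, and differentiate it twice in $t$.

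\item[(iii)] \emph{The certificate} (Section~\ref{sec:path}). We construct a
path $\Gamma$ from $z_0$ to $b$ along which $F$ attains all the bounds for
$\Real(f'\,dz)$.

\item[(iv)] \emph{The free parameter} (Section~\ref{sec:param}). The integrated
bound is weakest at the value of $t$ that belongs to $F$.

\item[(v)] \emph{Conclusion} (Section~\ref{sec:proof}). It follows that a line
through $f(z_0)$ separates $f(-b)$ from $f(b)$.
\end{enumerate}

Only finitely many evaluations of elementary functions are needed. Those
involving series are collected in Section~\ref{sec:verify}.

\section{Logarithmic normalization and the extremal function}\label{sec:log}

Let $\A$ be the class of holomorphic $f$ on $\HH$ with $1\leq\abs{f'}\leq M$.
We begin by reducing the problem to pairs of real points, using a homotopy
argument of a kind familiar from convolution theory.

\begin{lemma}\label{lem:reduction}
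Suppose that every $f\in\A$ whose derivative extends continuously to $\R$ is
injective on $\R$. Then Theorem~\ref{thm:main}\textup{(a)} holds, and every
$f\in\A$ is univalent.
\end{lemma}

\begin{proof}
Let $f$ be as in (a), and let $a_1\neq a_2$ lie on the unit circle. For
$\abs\zeta\leq1$ and $0<s<1$ put
\[
 w(\zeta,s)=\frac{(1-s)a_1+sa_2-\zeta a_1a_2}{1-\zeta\,(sa_1+(1-s)a_2)} .
\]
The map $T_\zeta(w)=w/(1-\zeta w)$ takes $\D$ onto a disc if $\abs\zeta<1$ and
onto a half-plane if $\abs\zeta=1$. For $\zeta\neq\bar a_1,\bar a_2$ it takes
$w(\zeta,s)$ to $(1-s)T_\zeta(a_1)+sT_\zeta(a_2)$, while $w(\bar a_j,s)=a_j$.
Hence $\abs{w(\zeta,s)}\leq1$, with strict inequality if $\abs\zeta<1$. The
function
\[
 K_r(\zeta)=\int_0^1f'\bigl(rw(\zeta,s)\bigr)\,ds
\]
is continuous in $(r,\zeta)\in[0,1)\times\overline\D$ and holomorphic in
$\zeta\in\D$.

If $\abs\zeta=1$ and $\zeta\neq\bar a_1,\bar a_2$, then $K_r(\zeta)$ is a
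difference quotient of a primitive of $f'(rT_\zeta^{-1})$, taken at two
boundary points of a half-plane. By hypothesis it is not zero. Also
$K_r(\bar a_j)=f'(ra_j)\neq0$. As $K_0$ is constant, the argument principle
shows that no $K_r$ has a zero in $\D$. When $r\to1$, the $K_r$ converge
boundedly in $\D$ to
\[
 K_1(\zeta)=\frac{(1-\zeta a_1)(1-\zeta a_2)}{a_2-a_1}
 \int_{[a_1,a_2]}\frac{f'(w)\,dw}{(1-\zeta w)^2}.
\]
If $K_1$ vanished identically, all moments of $f'$ on the chord would vanish,
contrary to Weierstrass' theorem. Hurwitz's theorem now gives $K_1(0)\neq0$,
that is, $f(a_1)\neq f(a_2)$. So $f$ is injective on the circle and, by the
argument principle, on the closed disc. The last assertion follows because any
two points of $\HH$ lie in a disc contained in $\HH$.
\end{proof}

Let $\Sigma=\{u+iv:0<v<\pi\}$. If $f\in\A$ and $f'$ is not constant, then
\begin{equation}\label{eq:g}
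 f'=e^{-i\lambda g}\qquad\text{with $g:\HH\to\Sigma$ holomorphic}.
\end{equation}
For $f=F$ the function $g$ is the conformal map
$\sigma(z)=\log\frac{1+z}{1-z}$. We write $z=x+iy$ and $\sigma=u+iv$, so that
$F'=e^{\lambda v-i\lambda u}$ and
\begin{equation}\label{eq:sigma}
 z=\frac{\sinh u+i\sin v}{\cosh u+\cos v},\qquad
 \sigma'=\frac2{1-z^2}=1+\cosh\sigma,\qquad
 \sinh\sigma=\frac{2z}{1-z^2}.
\end{equation}
In particular $\abs{\sigma'}=\cosh u+\cos v$. At $z=b$ we have
$\sigma=\pi/(2\lambda)+i\pi$ and $F'=-iM$.

Termwise integration gives, for $x>0$,
\begin{equation}\label{eq:series}
 F(z)=F(1)+2F'(z)\,W\Bigl(\frac{z-1}{z+1}\Bigr),\qquad
 W(w)=\sum_{n=1}^\infty\frac{nw^n}{n+i\lambda}.
\end{equation}
Taking $z=b$ and then integrating $F'$ over $[0,1]$, we obtain
\begin{equation}\label{eq:F0}
\begin{aligned}
 F(1)&=2iM\,W\bigl(e^{-\pi/(2\lambda)}\bigr),\\
 F(1)-F(0)&=\int_0^\infty\frac{e^{-i\lambda u}\,du}{2\cosh^2(u/2)}
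 =\frac{\pi\lambda}{\sinh\pi\lambda}
  -2i\lambda\sum_{n=1}^\infty\frac{(-1)^{n+1}n}{n^2+\lambda^2}.
\end{aligned}
\end{equation}
Thus $\Real(F(b)-F(0))$ is $2\lambda M$ times the left side minus the right
side of~\eqref{eq:lambda}, and so $\Real F(0)=0$. Since
$F'(-\bar z)=\overline{F'(z)}$, it follows that
\[
 F(-\bar z)=-\overline{F(z)},\qquad F(-b)=F(b)=0 .
\]

On the imaginary axis $F'(iy)=e^{2\lambda\arctan y}$, and differentiation
shows that
\begin{equation}\label{eq:y0}
 (1+y^2)F'(iy)-2\lambda\Imag F(iy)
 =1-2\lambda\Imag F(0)+\int_0^y2se^{2\lambda\arctan s}\,ds .
\end{equation}
This increasing function has one positive zero $y_0$
(Section~\ref{sec:verify}). Put
\[
 z_0=iy_0,\qquad t_0=2\arctan y_0,\qquad c=\frac{2\lambda}{1+y_0^2},\qquad
 \Psi=F'+icF,\qquad U=\Real\Psi .
\]
Then $\sigma(z_0)=it_0$ and
\begin{equation}\label{eq:Psi}
 \Psi(z_0)=0,\qquad\Psi(b)=-iM,\qquad
 \Psi'(z)=-icF'(z)\,\frac{z^2+y_0^2}{1-z^2}.
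\end{equation}
The next lemma is proved in Section~\ref{sec:verify}.

\begin{lemma}\label{lem:numbers}
We have $0.6278<\lambda<0.6279$, $0.70<y_0<0.73$ and $U(0.8+0.27i)<0$. In
particular $1.22<t_0<1.27$, $\cot t_0<0.365$ and $\lambda\cos t_0<0.215$.
\end{lemma}

\section{Pointwise inequalities and their dependence on the centre}
\label{sec:point}

Hyperbolic metrics have curvature $-1$. In this section $\sigma=u+iv$ is an
arbitrary point of $\Sigma$. For $0<t<\pi$, the closed hyperbolic disc of
radius $\rho>0$ about $it$ is given by
\[
 G:=\cosh u-\cos t\cos v-\cosh\rho\,\sin t\sin v\leq0 .
\]
For $0<\nu<\pi$ let $h(t,\rho,\nu)$ be the maximum of
$J=e^{\lambda v}\cos(\nu-\lambda u)$ on this disc. The image of the disc under
$e^{-i\lambda\sigma}$ need not be convex, so the maximum has to be
distinguished from other critical points. For $u>0$ put
\[
 \psi_t(\sigma)=\arg(\cos t-\cosh\bar\sigma)\in(0,\pi).
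\]

\begin{lemma}[support point]\label{lem:support}
Exactly one point of the circle $G=0$ satisfies
\begin{equation}\label{eq:support}
 u>0,\qquad\psi_t(\sigma)+\lambda u=\nu .
\end{equation}
It depends smoothly on $(t,\rho,\nu)$, and it is the only point of the disc
where $J=h(t,\rho,\nu)$.
\end{lemma}

\begin{proof}
Define $\beta\in(0,\pi/2)$ and $v_*\in(0,\pi)$ by
\[
 \tan\beta=\sin t\sinh\rho,\qquad
 e^{iv_*}=\cos\beta\,(\cos t+i\cosh\rho\sin t),
\]
and let $\eta=v-v_*$. Then $G=\cosh u-\cos\eta/\cos\beta$, and the circle is
parametrized by
\[
 \sinh u=\tan\beta\sin\psi,\qquad\eta=\arcsin(\sin\beta\cos\psi),
 \qquad-\pi\leq\psi\leq\pi .
\]
On the circle,
\begin{equation}\label{eq:gradient}
 (G_u,G_v)=\tan\beta\,(\sin\psi,\cos\psi),\qquad
 \cos t-\cosh\bar\sigma=(G_v+iG_u)\sin v .
\end{equation}
Hence $\psi=\psi_t(\sigma)$ when $u>0$. The odd function
$N(\psi)=\psi+\lambda u$ has derivative $1+\lambda\tan\eta$. It is therefore
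strictly concave on $[0,\pi]$, with $N(0)=0$ and $N(\pi)=\pi$. So $N=\nu$ has
exactly one solution $\psi_0$ in $(0,\pi)$, and $N'>0$ on $[0,\psi_0]$. This
proves uniqueness and smoothness.

The gradient of $J$ is
$\lambda e^{\lambda v}(\sin(\nu-\lambda u),\cos(\nu-\lambda u))\neq0$. A
maximum point therefore lies on the circle and satisfies
$N\equiv\nu\pmod{2\pi}$. Along the circle $dJ/d\psi$ is a positive multiple of
$\sin(\nu-N)$, so $N'\geq0$ at a maximum point. Where $N\equiv\nu$, we have
\[
 J=e^{\lambda v}\cos\psi=\frac{e^{\lambda v_*}}{\sin\beta}\,
 e^{\lambda\eta}\sin\eta .
\]
On the range $1+\lambda\tan\eta\geq0$ this increases strictly with $\eta$, and
hence decreases strictly with $\abs\psi$. Every solution of $N\equiv\nu$ other
than $\psi_0$ has $\abs\psi>\psi_0$. So $\psi_0$ is the only maximum point.
\end{proof}

We call the point~\eqref{eq:support} the \emph{support point}. The following
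abbreviations are used from now on:
\begin{gather*}
 A=\sin v-\lambda\cos v,\qquad B=\lambda\cos t,\qquad
 C=\cosh u,\qquad S=\sinh u,\\
 D=B-A,\qquad E=\lambda\sin(t+v)+\cos(t+v).
\end{gather*}
Note that $A$ increases for $v\in[0,\pi/2]$, and that $A\geq\lambda$ for
$v\geq\pi/2$.

\begin{lemma}\label{lem:curv}
If $u>0$ and $\psi_t(\sigma)+\lambda u\leq\pi$, then
\begin{equation}\label{eq:curv}
 CA+B\geq0.929\,(C-1)\sin v>0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\cot\psi_t=(\cos t-C\cos v)/(S\sin v)$,
\[
 CA+B=(C+\lambda S\cot\psi_t)\sin v\geq(C-\lambda S\cot\lambda u)\sin v .
\]
The inequality $\cot\xi\leq1/\xi-\xi/3$ on $(0,\pi)$ gives
\[
 \lambda S\cot\lambda u\leq\frac Su-\frac{\lambda^2uS}3
 \leq1+\frac{1-2\lambda^2}6\,u^2\leq1+0.071\,(C-1).
\]
In the middle step we dropped the Taylor terms of order four and higher, which
are negative because $\lambda^2/3>1/20$.
\end{proof}

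Now fix $\rho$ and $\nu$, and let the support point $u(t)+iv(t)$ move with $t$.
Put
\[
 Q(t,v)=e^{\lambda v}\,\frac{\sin(t+v)}{\sin t}
       =e^{\lambda v}(\cos v+\cot t\sin v),\qquad q(t)=Q(t,v(t)).
\]

\begin{lemma}[variation of the centre]\label{lem:variation}
Let
\[
 R=\frac{A+BC}{CA+B},\qquad m=\frac{(C-1)\sin v}{CA+B},
\]
evaluated at the support point. Then $0<m<1.08$, and
\begin{gather}
 \frac{\partial}{\partial t}\bigl(e^{-\lambda t}h\bigr)
   =\lambda e^{-\lambda t}\tanh(\rho/2)\,q(t),\label{eq:first}\\
 v'=R\,\frac{\sin v}{\sin t},\qquad
 q'=-\frac{e^{\lambda v}P}{\sin^2t},\qquad
 P:=(1-RE)\sin v=(1-E)\sin v-mDE.\label{eq:second}
\end{gather}
If $t\leq\pi/2$, then $A+B>0$ and $R>0$.
\end{lemma}

\begin{proof}
The bounds for $m$ follow from~\eqref{eq:curv}. At the support point
$\nabla J=\lambda e^{\lambda v}\cot\beta\,\nabla G$. Differentiating the
identity $G=0$ gives $h_t=-\lambda e^{\lambda v}G_t\cot\beta$, while
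$h=e^{\lambda v}G_v\cot\beta$ by~\eqref{eq:gradient}. Since
$G_t+G_v=-(\cosh\rho-1)\sin(t+v)$, we obtain~\eqref{eq:first}.

The vector field $\sinh\sigma$ generates isometries of $\Sigma$; by
\eqref{eq:sigma} they correspond to the dilations of $\HH$. Its value at $it$
is $i\sin t$. The vector $Z=\cosh\sigma-\cos t$ is tangent to the circle,
by~\eqref{eq:gradient}. Consequently the support point satisfies
\[
 \sin t\,\frac{d\sigma}{dt}=\sinh\sigma+\chi Z
\]
for some real $\chi$. Condition~\eqref{eq:support} says that
$\Imag(i\lambda\sigma-\log(-Z))$ is constant. Differentiating it, and using
$\sinh^2\sigma+\sin^2t=Z(\cosh\sigma+\cos t)$, we get
\[
 0=\Imag\bigl(i\lambda\sinh\sigma-\cosh\sigma
      +\chi(i\lambda Z-\sinh\sigma)\bigr)=-SA-\chi(CA+B).
\]
Therefore $v'\sin t=(C+\chi S)\sin v=R\sin v$. The formula for $q'$ follows by
the chain rule, and the two expressions for $P$ agree because
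$R\sin v=\sin v+mD$. Finally, if $B\geq0$, then $C(A+B)\geq CA+B>0$ and
$A+BC\geq A+B$.
\end{proof}

\section{From pointwise inequalities to a dual certificate}\label{sec:path}

In this section $u+iv=\sigma(z)$ and $t=t_0$. On the open first quadrant define
\[
 \kappa=\arg(z^2+y_0^2),\qquad\omega=-\arg(1-z^2),\qquad
 \varphi=\lambda u-\kappa-\omega .
\]
Here $\kappa$ and $\omega$ are two of the angles of the triangle with vertices
$-y_0^2$, $1$ and $z^2$. The identity
\[
 \cosh\sigma-\cos t_0=\frac{2(z^2+y_0^2)}{(1+y_0^2)(1-z^2)}
\]
shows that the third angle is $\psi_{t_0}(\sigma)$. Together
with~\eqref{eq:Psi} this gives
\begin{equation}\label{eq:phi}
 \pi+\varphi=\psi_{t_0}(\sigma)+\lambda u>0,\qquad
 \Psi'=-i\abs{\Psi'}e^{-i\varphi}.
\end{equation}
In particular $U_x=-\abs{\Psi'}\sin\varphi$ and $U_y=\abs{\Psi'}\cos\varphi$.

\subsection{The escaping path}

Let $\Omega=\{z\in\HH:0<\lambda u<\pi/2\}$. This is the open first quadrant
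with the closed half-disc on the diameter $[1/b,b]$ removed.

\begin{lemma}\label{lem:path}
There is an open analytic arc $\Gamma\subset\Omega$ of finite length, running
from $z_0$ to $b$, which $\Psi$ maps bijectively onto the segment $(0,-iM)$.
On $\Gamma$ we have $dz=e^{i\varphi}\abs{dz}$ and
\begin{equation}\label{eq:apriori}
 \cos\lambda u<e^{\lambda(t_0-v)} .
\end{equation}
\end{lemma}

\begin{proof}
We first check that the only zeros of $U$ on $\partial\Omega$ are $z_0$ and
$b$. On the imaginary axis $U_y$ has the sign of $y_0-y$, so $U<0$ there except
at $z_0$. On $(0,1/b]$ we have $\varphi=\lambda u$, so $U$ decreases and stays
negative. On $(b,\infty)$ we have $\varphi=\lambda u-\pi$, so $U$ increases
from $0$. On the semicircle $F'=-i\abs{F'}$, so that $U=-c\Imag F$ and
$dU=c\abs{F'}\,dx$. Hence $U<0$ there except at $b$.

By~\eqref{eq:Psi}, $\Psi$ has a double zero at $z_0$ with $\Psi''(z_0)>0$. So
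the negative imaginary ray has a lift which leaves $z_0$ in the direction
$e^{-i\pi/4}$. Continue it as far as possible in $\Omega$, where $\Psi'\neq0$.
The lift is bounded, because $\Psi(z)=icMz+O(\log\abs z)$ at infinity. It
therefore exists over a bounded segment only, and its cluster points at the far
end lie on $\partial\Omega$. At such a point $U=0$ and $\Psi\neq0$, so the
point is $b$. As $\Psi$ is conformal near $b$, the lift has finite length. Its
direction is given by~\eqref{eq:phi}.

Along $\Gamma$ the argument of $dF$ is $-\kappa-\omega\in(-\pi,0)$. Thus
$\Real F'=c\Imag F$ decreases from its initial value $e^{\lambda t_0}$, which
proves~\eqref{eq:apriori}.
\end{proof}

\subsection{The direction of the path}

To apply Lemma~\ref{lem:support} with $\nu=\pi+\varphi$, we must know that
$\Gamma$ always descends.

\begin{lemma}\label{lem:descend}
On $\Gamma$ we have $-\pi<\varphi<0$ and $v>1/2$.
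\end{lemma}

\begin{proof}
The inequality $\varphi>-\pi$ is contained in~\eqref{eq:phi}.

\emph{The region $y\geq0.27$.} On the line $y=0.27$ we have
$\sinh u\leq1/y$, so $\lambda u<\pi/2$. If $x\geq1.04$, then $\omega>\pi/2$
and hence $\varphi<0$. For all $x>0$ we have $\varphi\leq p(x)-\kappa_1(x)$,
where
\[
 p(x)=0.628\,u-\omega,\qquad\kappa_1(x)=\arctan\frac{0.54x}{x^2+0.46}.
\]
Here $p(0)=0$ and
\[
 p'(x)=\frac{2(0.358\cdot1.0729-0.898x^2)}{(1.0729+x^2)^2-4x^2}<0.67 .
\]
The maximum of $p$ is attained at $x=0.6540\ldots$ and equals $0.3406\ldots$.
The function $\kappa_1$ first increases and then decreases, with
$\kappa_1(0.5)>0.36$ and $\kappa_1(1.04)>0.349$. So $\varphi<0$ for
$0.5\leq x\leq1.04$. On $(0,0.5]$ the quotient $\kappa_1(x)/x$ decreases, so
$\kappa_1(x)>0.72x>p(x)$. Thus $\varphi<0$ on the whole half-line. At the
imaginary axis and at infinity, $\varphi\leq\lambda u\to0$. Since $\varphi$ is
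harmonic, it is negative for all $x>0$, $y\geq0.27$.

In the same region $v>1/2$. Indeed, $v\geq\pi/2$ if $\abs z\geq1$, and
otherwise $\tan v=2y/(1-\abs z^2)>0.58$.

\emph{The rectangle $0<x\leq0.8$, $0<y\leq0.27$.} Here $u\leq\log9$, so
$\lambda u<\pi/2$. Also $\kappa+\omega<\pi/2$, because
\[
 \Real\bigl((z^2+y_0^2)(1-\bar z^2)\bigr)
 =(x^2-y^2+y_0^2)(1-x^2+y^2)-4x^2y^2\geq0.36(x^2+0.4)-0.3x^2>0 .
\]
Hence $\abs\varphi<\pi/2$ and $U_y>0$. On the top edge $U_x>0$ by the first
step. So $U\leq U(0.8+0.27i)<0$ in the rectangle, and $\Gamma$ does not meet
it.

\emph{The remaining region.} Suppose that $y<0.27$, $0.8<x<\sqrt{1+y^2}$ and
$\varphi\leq0$. In this range $u$ increases with $x$ and decreases with $y$.
Comparison with the point $0.8+0.27i$ gives $C>2.8$. Dividing~\eqref{eq:curv}
by $C$ and using $B<0.215$, we get
\[
 \lambda\cos v\leq0.403\sin v+0.077 .
\]
This forces $v>0.88$, and hence $A>0.37$. By~\eqref{eq:sigma},
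\begin{equation}\label{eq:phix}
 \varphi_x=\lambda-CA+\frac{2y(\abs z^2-y_0^2)}{(\abs z^2-y_0^2)^2+4x^2y_0^2}
 \leq\lambda-CA+\frac{y}{2xy_0}<0.628-1.03+0.25<0 .
\end{equation}

Near $z_0$ we have $\varphi<0$ on $\Gamma$. Suppose that $\varphi$ has a first
zero on $\Gamma$. At that point $\Gamma$ moves horizontally to the right, so
$\varphi_x\geq0$. The first two steps give $y<0.27$ and $x>0.8$. Moreover
$\omega<\lambda u<\pi/2$, which means $x^2<1+y^2$. This
contradicts~\eqref{eq:phix}, so $\varphi<0$ on $\Gamma$. Finally, at a point of
$\Gamma$ with $y<0.27$, either $\abs z\geq1$ and $v\geq\pi/2$, or the third
step applies and $v>0.88$.
\end{proof}

\subsection{The multiplier measure}

For $z\in\Gamma$, let $\rho(z)$ be the hyperbolic distance from $z_0$ to $z$ in
$\HH$, and let $\nu(z)=\pi+\varphi(z)$. By~\eqref{eq:phi} and
Lemma~\ref{lem:descend}, \emph{$\sigma(z)$ is the support point for
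$(t_0,\rho(z),\nu(z))$.} In view of~\eqref{eq:first}, we equip $\Gamma$ with
the measure
\[
 d\mu=\tanh(\rho/2)\,\abs{dz}=\Bigl|\frac{z-iy_0}{z+iy_0}\Bigr|\,\abs{dz}.
\]

\begin{lemma}[stationarity]\label{lem:stationary}
We have $\int_\Gamma Q(t_0,v)\,d\mu=0$.
\end{lemma}

\begin{proof}
On $\Gamma$, $\abs{dz}=i\,d\Psi/\abs{\Psi'}$. We also have
$\abs{1-z^2}e^{iv}=1-\abs z^2+2iy$ and $\cot t_0=(1-y_0^2)/(2y_0)$. Therefore
\[
 Q(t_0,v)\,d\mu
 =\frac{1-\abs z^2+2y\cot t_0}{\abs{z+iy_0}^2}\,\frac{i\,d\Psi}c
 =\Real\Bigl(\frac{i-y_0z}{y_0(z+iy_0)}\,\frac{i\,d\Psi}c\Bigr).
\]
By~\eqref{eq:Psi} and $F''=-2i\lambda F'/(1-z^2)$, the right side equals
\[
 \Real\Bigl(F'\,dz-\frac{zF''}{cy_0}\,dz\Bigr)
 =d\Real\Bigl(F-\frac{zF'-F}{cy_0}\Bigr).
\]
Both $F$ and $zF'$ have real part zero at $z_0$ and at $b$.
\end{proof}

We also need rough information on the distribution of $\vartheta=\pi-v$
under~$\mu$.

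\begin{lemma}\label{lem:density}
For every non-negative Borel function $L$ on $(0,\pi)$,
\[
 \int_\Gamma L(\vartheta)\,d\mu\geq0.14\int_0^{1.46}L(\vartheta)\,d\vartheta,
 \qquad
 \int_{\Gamma\cap\{\vartheta\leq1/2\}}L(\vartheta)\,d\mu
 \leq0.22\int_0^{1/2}L(\vartheta)\,d\vartheta .
\]
\end{lemma}

\begin{proof}
We have $d\mu=\tanh(\rho/2)\abs{d\sigma}/(C-\cos\vartheta)$, and the equation
$G=0$ implies $\rho\geq u$. Along $\Gamma$ the variable $\vartheta$ passes from
$\pi-t_0>1.46$ to $0$. Where $\vartheta\leq1.46$, we have $\cos\vartheta>0.11$,
and~\eqref{eq:apriori} gives $1<u<\pi/(2\lambda)<2.503$. The function
$\tanh(u/2)/(\cosh u-0.11)$ first increases and then decreases, and it exceeds
$0.14$ at $u=1$ and at $u=2.503$. So $d\mu\geq0.14\abs{d\vartheta}$ there,
which proves the first inequality.

Where $\vartheta\leq1/2$, \eqref{eq:apriori} gives $\lambda u>1.13$ and
$u>1.8$, while
\[
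 0<\kappa<2\arg z\leq2\vartheta/S<0.35
\]
by~\eqref{eq:sigma}. The argument of $d\sigma$ is
$\varphi+\omega=\lambda u-\kappa$, which lies in $(0,\pi/2)$. So $\vartheta$
strictly decreases there, and this part of $\Gamma$ is a single terminal arc
parametrized by $\vartheta$. On it, $\delta=\pi/2-\lambda u$ satisfies
\[
 \frac{d\delta}{d\vartheta}=\lambda\tan(\delta+\kappa),\qquad\delta(0)=0 .
\]
As long as $\delta\leq0.05$, we have $S>5.58$, $C>5.675$,
$\kappa\leq0.36\vartheta$ and $\delta+\kappa\leq0.23$. Then
$d\delta/d\vartheta\leq0.65(0.05+0.36\vartheta)$, and the integral of this
bound over $[0,1/2]$ is less than $0.05$. So these estimates hold on the whole
terminal arc, and
\[
 \frac{d\mu}{\abs{d\vartheta}}\leq\frac1{(C-1)\cos(\delta+\kappa)}
 \leq\frac1{4.675\cos0.23}<0.22 .\qedhere
\]
\end{proof}

\section{The free parameter}\label{sec:param}

Each $z\in\Gamma$ determines $\rho(z)$ and $\nu(z)$, and hence the functions
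$v(t)$ and $q(t)$ of Lemma~\ref{lem:variation}. Write
\[
 v_0=v(t_0)=\Imag\sigma(z),\qquad\vartheta=\pi-v_0,\qquad q_0=q(t_0),\qquad
 I(t)=\int_\Gamma q(t)\,d\mu .
\]
Lemma~\ref{lem:stationary} says that $I(t_0)=0$. We show that $I(t)$ has the
sign of $t_0-t$. Two facts are used repeatedly. First, $v(t)$ increases on
$(0,\pi/2]$, since $R>0$ there. Second, $E<1$ whenever $1.13<t+v<2\pi$, since
$2\arctan\lambda<1.13$.

\subsection{Centres above the extremal one}

\begin{lemma}\label{lem:above}
For every $z\in\Gamma$ we have $q'<0$ on $[t_0,\pi)$. Hence $I(t)<0$ for
$t>t_0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:second} we must show that $P>0$. As $E<1$, this is clear when
$DE\leq0$.

Suppose that $D>0$ and $E>0$. Then $A<B<\lambda$, so $v<\pi/2$. Also
$(C+1)B>CA+B>0$, so $t<\pi/2$. Therefore $v\geq v_0>1/2$ and $1.7<t+v<\pi$. It
follows that
\[
 E\leq\lambda\sin1.7+\cos1.7<0.5,\qquad
 D\leq\lambda(\cos1.2+\cos0.5)-\sin0.5<0.3 .
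\]
Thus $P>0.5\sin0.5-1.08\cdot0.15>0$.

Suppose that $D<0$ and $E<0$. If $v\leq\pi/2$, then
$\abs D\leq\sin v+\lambda(1-\cos v)\leq1.63\sin v$. Since
$\abs E\leq\sqrt{1+\lambda^2}<1.19$, we get $P\geq(1-0.77\abs E)\sin v>0$. If
$v>\pi/2$, then $A\geq\abs B$, which implies $R\geq B/A$. So
$1-RE\geq(A-BE)/A$, and
\[
 A-BE=(1-\lambda^2\cos^2t+\lambda\sin t\cos t)\sin v
 +\lambda(1+\cos^2t+\lambda\sin t\cos t)\abs{\cos v}
\]
is positive because $\lambda^2+\lambda/2<1$.
\end{proof}

\subsection{Centres below the extremal one}

For $t<t_0$ the function $q$ need not be monotone. We bound the relative loss
on the first part of $\Gamma$, and show that the gain near $b$ compensates for
it. Put
\[
 \tau=\tau(t)=\max\Bigl(\frac58,\ \frac{2-\cot t}{2-\cot t_0}\Bigr)<1 .
\]

\begin{lemma}\label{lem:loss}
Let $0<t<t_0$ and $z\in\Gamma$. Then
\begin{enumerate}
\item[\textup{(a)}] $q(t)\geq\min(Q(t,v_0),1)$;
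\item[\textup{(b)}] $q(t)\geq\tau q_0$ if $q_0>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $Q(t,\cdot)$ first increases and then decreases on $[0,\pi]$, with
its maximum at $\pi/2+\arctan\lambda-t$. Since $v(t)\leq v_0$,
\begin{equation}\label{eq:floor}
 q(t)\geq\min\bigl(Q(t,v_0),Q(t,v_1)\bigr)\qquad\text{if }0\leq v_1\leq v(t).
\end{equation}
The choice $v_1=0$ gives (a). Better choices come from the inequality $A+B>0$,
which shows that
\begin{equation}\label{eq:vlow}
 v(t)>v_1\qquad\text{if }0<a\leq t,\quad 0<v_1<\pi/2,\quad
 \sin v_1<\lambda(\cos v_1-\cos a).
\end{equation}
Assume now that $q_0>0$. Then $Q(t,v_0)\geq q_0$, so $q(t)>0$ by (a).

\emph{The range $0.93\leq t<t_0$.} Here $\tau=(2-\cot t)/(2-\cot t_0)$. So it
is enough to prove that $q/(2-\cot t)$ is non-increasing, that is,
\begin{equation}\label{eq:diff}
 -\frac{P}{\sin(t+v)}\,(2\sin t-\cos t)\leq1 .
\end{equation}
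Table~\ref{tab:steps} covers the range by three intervals $[a,a']$ and lists
for each a value $v_1$ allowed by~\eqref{eq:vlow}. In particular
$1.13<t+v<\pi$, so $E<1$. Since $R>0$, the two forms of $P$
in~\eqref{eq:second} show that $P>0$ unless $D$ and $E$ are both positive. In
that case $v<\pi/2$, and the left side of~\eqref{eq:diff} is at most
\[
 1.08\,D\,\bigl(\lambda+\cot(t+v)\bigr)\,(2\sin t-\cos t).
\]
The factors $D$ and $\lambda+\cot(t+v)$ decrease in both variables, so they are
bounded by their values at $(a,v_1)$. The last factor is bounded by its value
at $a'$. The table now gives~\eqref{eq:diff}.

\begin{table}[ht]
\centering
\caption{Upper bounds for the three factors and for $1.08$ times their
product.}\label{tab:steps}
\begin{tabular}{llcccc}
\toprule
$[a,a']$ & $v_1$ & $D$ & $\lambda+\cot(t+v)$ & $2\sin t-\cos t$ & total\\
\midrule
$[0.93,1]$   & $0.236$ & $0.753$ & $1.057$ & $1.143$ & $0.99$\\
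$[1,1.1]$    & $0.268$ & $0.681$ & $0.941$ & $1.329$ & $0.92$\\
$[1.1,1.27]$ & $0.31$  & $0.578$ & $0.791$ & $1.614$ & $0.80$\\
\bottomrule
\end{tabular}
\end{table}

\emph{The range $t<0.93$.} We have
\[
 q_0\leq\max_vQ(1.22,v)
 =\frac{e^{\lambda(\pi/2+\arctan\lambda-1.22)}}{\sqrt{1+\lambda^2}\,\sin1.22}
 <1.6 .
\]
By~\eqref{eq:floor} it suffices to find $v_1\leq v(t)$ with
$Q(t,v_1)\geq1.6\tau$. If $t\leq0.79$, then $\tau=5/8$ and we take $v_1=0$. If
$0.79\leq t<0.93$, then $\tau<0.768$, and~\eqref{eq:vlow} with $a=0.79$ allows
$v_1=0.17$. In this case $Q(t,v_1)\geq Q(0.93,0.17)>1.23>1.6\tau$.
\end{proof}

\begin{lemma}\label{lem:below}
We have $I(t)>0$ for $0<t<t_0$.
\end{lemma}

\begin{proof}
Let $k=e^{\lambda(\pi-1.22)}/\sin1.22$, so that $3.5<k<3.6$, and put
\[
 L_1(\vartheta)=e^{\lambda(\pi-\vartheta)}(2\sin\vartheta-\cos\vartheta),
 \qquad
 L_2(\vartheta)=\frac83-\frac{5k}3(\vartheta-1.22).
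\]
Let $L=\min(L_1,L_2)$ on $(0,1.46]$ and $L=0$ on $(1.46,\pi)$. We claim that
\begin{equation}\label{eq:L}
 q(t)-\tau q_0\geq(1-\tau)L(\vartheta)\qquad\text{on }\Gamma .
\end{equation}
If $\vartheta>1.46$, then $q_0>0$ and the claim is Lemma~\ref{lem:loss}(b). Let
$\vartheta\leq1.46$. The definition of $\tau$ gives
$\cot t-\tau\cot t_0\geq2(1-\tau)$, and therefore
\[
 Q(t,v_0)-\tau q_0\geq(1-\tau)L_1(\vartheta).
\]
With $\xi=\vartheta-1.22\in(-1.22,0.24]$ we have
$q_0\leq Q(1.22,v_0)=ke^{-\lambda\xi}\sin\xi\leq k\xi<1$. Hence
\[
 1-\tau q_0=(1-\tau)\frac{8-5q_0}3+\frac{(8\tau-5)(1-q_0)}3
 \geq(1-\tau)L_2(\vartheta).
\]
Now~\eqref{eq:L} follows from Lemma~\ref{lem:loss}(a).

Since $\int_\Gamma q_0\,d\mu=0$, we obtain
$I(t)\geq(1-\tau)\int_\Gamma L(\vartheta)\,d\mu$. The last integral does not
depend on $t$. On $[0,1.46]$ the function $L_1$ increases and vanishes at
$\vartheta_1=\arctan\frac12<\frac12$, while $L_2$ is positive and decreasing.
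Moreover
\[
 4<L_1(0.95)<4.2<L_2(0.95),\qquad4<L_2(0.98)<4.2<L_1(0.98).
\]
So $L=L_1$ on $(0,0.95]$, $L\geq4$ on $[0.95,0.98]$, and $L=L_2$ on
$[0.98,1.46]$. The integral of $L$ over the last interval is
$\frac83\cdot0.48=1.28$. A primitive of $-L_1$ is
\[
 \frac{e^{\lambda(\pi-\vartheta)}}{1+\lambda^2}
 \bigl((2\lambda+1)\sin\vartheta+(2-\lambda)\cos\vartheta\bigr).
\]
Its values at $0$, $\vartheta_1$ and $0.95$ are $7.075$, $8.617$ and $7.477$,
each to within $0.002$. Thus $\int_0^{\vartheta_1}L>-1.55$ and
$\int_{\vartheta_1}^{0.95}L>1.13$. Applying Lemma~\ref{lem:density} to the
positive and negative parts of $L$, we conclude that
\[
 \int_\Gamma L(\vartheta)\,d\mu\geq0.14\,(1.13+0.12+1.28)-0.22\cdot1.55>0.01 .
 \qedhere
\]
\end{proof}

\section{The sharp separation inequality}\label{sec:proof}

\begin{proposition}\label{prop:sharp}
Every $f\in\A$ satisfies
\[
 \Real\frac{f(-b)-f(z_0)}{f'(z_0)}\leq0\leq\Real\frac{f(b)-f(z_0)}{f'(z_0)} .
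\]
Both inequalities are strict unless $f'$ is a unimodular constant times $F'$.
\end{proposition}

\begin{proof}
The map $f(z)\mapsto-\overline{f(-\bar z)}$ preserves $\A$, fixes $F$ and
interchanges the two inequalities. So we only treat the second. It is strict if
$f'$ is constant. Otherwise, multiply $f$ by a unimodular constant so that
$f'(z_0)>0$, and choose $g$ in~\eqref{eq:g} with $g(z_0)=it$, $0<t<\pi$.

Let $z\in\Gamma$. By the Schwarz--Pick lemma, $g(z)$ lies in the closed
hyperbolic disc of radius $\rho(z)$ about $it$. Since
$dz=-e^{i\nu(z)}\abs{dz}$,
\begin{equation}\label{eq:pointwise}
 \Real\bigl(f'(z)\,dz\bigr)
 =-e^{\lambda\Imag g}\cos(\nu-\lambda\Real g)\,\abs{dz}
 \geq-h(t,\rho,\nu)\,\abs{dz}.
\end{equation}
Integration gives
\[
 \Real\bigl(f(b)-f(z_0)\bigr)\geq-e^{\lambda t}\Phi(t),\qquad
 \Phi(t)=\int_\Gamma e^{-\lambda t}h(t,\rho,\nu)\,\abs{dz}.
\]
For $f=F$ we have $t=t_0$, and~\eqref{eq:pointwise} is an equality because
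$\sigma(z)$ is the support point. As $\Real(F(b)-F(z_0))=0$, it follows that
$\Phi(t_0)=0$. By~\eqref{eq:first}, $\Phi'(t)=\lambda e^{-\lambda t}I(t)$;
differentiation under the integral sign is allowed since
$\abs q\leq M/\sin t$. Lemmas~\ref{lem:above} and~\ref{lem:below} now show that
$\Phi(t)<0$ for $t\neq t_0$. This proves the inequality.

If equality holds, then $t=t_0$ and~\eqref{eq:pointwise} is an equality on all
of $\Gamma$. By Lemma~\ref{lem:support}, $g=\sigma$ on $\Gamma$, and hence on
$\HH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in\A$, let $a_1<a_2$ be real, and let $T$ be as in (b). A primitive of
$f'\circ T^{-1}$ belongs to $\A$, and it takes equal values at $\pm b$ exactly
when $f(a_1)=f(a_2)$. By Proposition~\ref{prop:sharp} and $F(-b)=F(b)$, this
happens if and only if $f'\circ T^{-1}$ is a unimodular constant times $F'$.
Since $F'$ has no limit at $z=1$, the hypothesis of Lemma~\ref{lem:reduction}
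holds. That lemma completes the proof of (a) and (b), and shows that both John
constants are at least $e^{\pi\lambda}$.

For completeness we derive Gevirtz's upper bound. Let $\lambda<\lambda_1<1$ and
$F_1(z)=\int_0^ze^{-i\lambda_1\sigma(\zeta)}\,d\zeta$, so that
$1<\abs{F_1'}<e^{\pi\lambda_1}$. At $\lambda_1$ the left side
of~\eqref{eq:lambda} is smaller than the right side. The
computation~\eqref{eq:F0} therefore shows that $\Real F_1<0$ at
$\coth(\pi/(4\lambda_1))$. On the other hand $\Real F_1(x+i)\to+\infty$ as
$x\to+\infty$. So $\Real F_1$ vanishes at some point $z$ of the open first
quadrant, and then $F_1(-\bar z)=-\overline{F_1(z)}=F_1(z)$. Thus $F_1$ is
univalent neither in $\HH$ nor in a disc in $\HH$ containing $z$ and $-\bar z$.
Letting $\lambda_1\to\lambda$ finishes the proof.
\end{proof}

\section{Numerical verification}\label{sec:verify}

The numerical values in this paper were obtained without software. Those used
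above are values of elementary functions at stated arguments. The remaining
ones follow.

\begin{proof}[Proof of Lemma~\ref{lem:numbers}]
\emph{The number $\lambda$.} At the two values below, five terms
of~\eqref{eq:lambda} leave a remainder smaller than $10^{-7}$. To within
$10^{-6}$ the two sides are as follows.
\[
\begin{array}{ccc}
 \lambda&\text{left side}&\text{right side}\\ \hline
 0.6278&0.062020&0.061999\\
 0.6279&0.061980&0.062020
\end{array}
\]
The root lies between them. All further estimates are valid on this interval.

\emph{The number $y_0$.} We have $7.187<M<7.190$ and
$0.06543<\Real W(e^{-\pi/(2\lambda)})<0.06547$. So $0.940<\Imag F(1)<0.942$
by~\eqref{eq:F0}. Next,
\[
 \sum_{n=1}^\infty\frac{(-1)^{n+1}n}{n^2+\lambda^2}
 =\log2-\lambda^2\sum_{n=1}^\infty\frac{(-1)^{n+1}}{n(n^2+\lambda^2)} .
\]
The sixth and seventh partial sums on the right place this number in
$(0.4447,0.4461)$. Hence $1.498<\Imag F(0)<1.503$ and
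\[
 0.88<2\lambda\Imag F(0)-1<0.89 .
\]
The integrand $j(s)=2se^{2\lambda\arctan s}$ in~\eqref{eq:y0} is increasing and
convex for $s\geq0$. Its values at $0.175$, $0.35$, $0.525$ and $0.7$ are
$0.435$, $1.068$, $1.927$ and $3.014$, each to within $0.001$. The trapezoidal
rule with four intervals gives $\int_0^{0.7}j<0.87$. The midpoint rule with two
intervals gives $\int_0^{0.7}j>0.82$, so $\int_0^{0.73}j>0.91$.
Thus~\eqref{eq:y0} changes sign between $0.70$ and $0.73$. In particular
$c>0.819$.

\emph{The sign of $U$.} Let $z_1=0.8+0.27i$. Then $F'(z_1)=0.963-1.722i$ to
within $0.001$, and
\[
 w_1=\frac{z_1-1}{z_1+1}=\frac{-0.2871+0.54i}{3.3129},\qquad\abs{w_1}<0.185 .
\]
Three terms of the series for $W$ leave a remainder of at most
$\abs{w_1}^4/(1-\abs{w_1})<0.0015$. They give $W(w_1)=-0.0083+0.1338i$ to
within $0.002$. By~\eqref{eq:series}, $\Imag F(z_1)>1.21$. Therefore
\[
 U(z_1)=\Real F'(z_1)-c\Imag F(z_1)<0.964-0.819\cdot1.21<0 .\qedhere
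\]
\end{proof}

\section{Scope and limitations}

Lemmas~\ref{lem:support}, \ref{lem:path} and~\ref{lem:stationary} rest on exact
identities, and they are the reason that nothing is lost in the constant. The
numerical estimates serve only to determine signs: that $\Gamma$ descends, and
that the critical point $t_0$ of $\Phi$ is its global maximum. They depend on
the particular value of $\lambda$. We therefore make no claim about the John
constants of other domains, or about the related constants of Kim and Sugawa.

\end{document}
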